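\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tF}{\tilde F}
\newcommand{\eps}{\varepsilon}

\title{Fourier decay of equilibrium states\\
on hyperbolic manifolds with a pressure gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-elementary discrete group of isometries of $\HH^d$, not
necessarily finitely generated, and let $F$ be a bounded H\"older potential. We
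show that the $(\Gamma,F)$-Patterson--Sullivan densities are stationary for a
random walk with exponential moment generating $\Gamma$ if and only if $F$ is
strongly positively recurrent. We also show that the stationary measure of any
Zariski dense random walk on $SO_0(d,1)$ with exponential moment has power
Fourier decay. Hence, when $\Gamma$ is Zariski dense, the equilibrium state of
every strongly positively recurrent potential has power Fourier decay, in every
dimension.
\end{abstract}

\section{Introduction}

\subsection{State of the art}

A measure on a euclidean space has \emph{power Fourier decay} if its Fourier
transform is $O(|\zeta|^{-\eps})$ for some $\eps>0$. Its support then has
positive Fourier dimension. For measures of dynamical origin, estimates of this
kind are also a source of spectral gaps and of exponential mixing
\cite{BD,Li,Kh}. On a manifold, one asks for the decay of
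$\int e^{is\varphi}\chi\,d\mu$ for all phases $\varphi$ without critical points.

Bourgain and Dyatlov \cite{BD} proved such decay for the Patterson--Sullivan
measures of Fuchsian Schottky groups. Li, Naud and Pan \cite{LNP} treated
Schottky groups of $\HH^3$. Baker, Khalil and Sahlsten \cite{BKS} then used
Khalil's $L^2$-flattening theorem \cite{Kh} to handle Zariski dense
convex-cocompact groups in all dimensions, and they indicate that their argument
adapts to geometrically finite groups. Surfaces with cusps are treated in
\cite{LPS}, and Lequen and Sahlsten \cite{LS} recently gave an explicit exponent
for Fuchsian Schottky groups of dimension larger than $1/2$. These results are
stated for the zero potential. Other weights are allowed for conformal iterated
function systems, in the plane \cite{ARW}, or in any dimension under separation,
non-integrability and non-concentration hypotheses \cite{BKS}.

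A second approach goes through random walks. Li \cite{Li} proved power decay for
stationary measures on split semisimple groups, a class which contains
$SO_0(d,1)$ only for $d=2$. To use his theorem, one has to realize the measure
of interest as a stationary measure with exponential moment. For the visual
measure and a lattice, stationarity goes back to Furstenberg and to Lyons and
Sullivan \cite{LyS}. Connell and Muchnik \cite{CM} obtained a first moment for
Gibbs measures of cocompact groups. Li obtained an exponential moment for
convex-cocompact groups and the zero potential, in the appendix of \cite{LNP}.
Leclerc \cite{Le} extended this to convex-cocompact groups and potentials
satisfying a condition (R), which asks that $F$ stay below its pressure on the
convex core. He deduced Fourier decay for the corresponding equilibrium states
when $d=2$.

In this paper we determine exactly when the stationarity theorem of \cite{Le}
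holds, and we remove the restriction on the dimension from its consequences.

\subsection{Setting and main results}

Let $d\ge2$. We use the ball model of $\HH^d$, with center $o$ and boundary
$\Sp=\Sp^{d-1}\subset\RR^d$. Set $G=\mathrm{Iso}^+(\HH^d)=SO_0(d,1)$ and
$|g|=d(o,go)=\log\|g\|$. A subgroup of $G$ is \emph{non-elementary} if it has no
finite orbit in $\HH^d\cup\Sp$. It is \emph{irreducible} if, in addition, its
limit set lies in no affine hyperplane of $\RR^d$. Zariski dense subgroups are
irreducible, and so are all non-elementary subgroups when $d=2$.

For a probability measure $\nu$ on $G$, let $\Gamma_\nu$ be the closed subgroup
generated by its support. We say that $\nu$ has \emph{exponential moment} if
$\int\|g\|^\eps d\nu(g)<\infty$ for some $\eps>0$. A measure $\mu$ on $\Sp$ is
\emph{$\nu$-stationary} if $\mu=\int g_*\mu\,d\nu(g)$.

Throughout, $\Gamma<G$ is discrete, torsion-free and non-elementary, with limit
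set $\Lambda$, and $M=\HH^d/\Gamma$. A \emph{potential} is a function
$F:T^1M\to\RR$ which is bounded above the convex core and whose lift $\tF$ is
H\"older in the sense of \cite{PPS}, that is, uniformly at distances at most $1$.
The boundedness is automatic if $\Gamma$ is convex-cocompact. We write
$\int_x^y\tF$ for the integral along the oriented geodesic from $x$ to $y$. The
\emph{critical exponent} $\delta_{\Gamma,F}$ is the abscissa of convergence of
\[ \sum_{\gamma\in\Gamma}\exp\Big(\int_o^{\gamma o}\tF-s|\gamma|\Big). \]

\begin{definition}[\cite{ST,GST}]
Let $K_R$ be the closed ball of center $o$ and radius $R$. Let $\Gamma_R$ be the
set of $\gamma\in\Gamma$ for which there are $x,y\in K_R$ with
$[x,\gamma y]\cap\Gamma K_R\subset K_R\cup\gamma K_R$. Let $\delta_R$ be the
abscissa of convergence of the series above, restricted to $\Gamma_R$. The
potential $F$ is \emph{strongly positively recurrent} (SPR) if
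$\delta_R<\delta_{\Gamma,F}$ for all large $R$.
\end{definition}

By \cite{GST}, this is equivalent to the pressure at infinity of $F$ being
smaller than its pressure, and it implies that $F$ has a finite Gibbs measure.
We normalize the latter to a probability measure $m_F$, the equilibrium state.
Patterson--Sullivan densities are recalled in Section 2.3.

\begin{theorem}\label{A}
Let $F$ be a potential, let $x\in\HH^d$, and let $\mu$ be a
$(\Gamma,F)$-Patterson--Sullivan density at $x$, of mass one. The following are
equivalent.
\begin{enumerate}
\item $F$ is SPR.
\item $\mu$ is $\nu$-stationary for some probability measure $\nu$ on $\Gamma$
with exponential moment and with $\Gamma_\nu=\Gamma$.
\end{enumerate}
In this case $\nu$ can be chosen with support equal to $\Gamma$.
\end{theorem}

\begin{theorem}\label{B}
Let $\nu$ be a probability measure on $G$ with exponential moment, such that
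$\Gamma_\nu$ is irreducible, and let $\mu$ be its stationary probability measure
on $\Sp$. For every $a\in(0,1]$ there is $\eps>0$ with the following property.
For every $A\ge1$ there is $C$ such that, if
$\|\varphi\|_{C^{1+a}}+\|\chi\|_{C^a}\le A$ and $|\nabla\varphi|\ge1/A$ on the
support of $\chi$, then
\[ \Big|\int_\Sp e^{is\varphi}\chi\,d\mu\Big|\le C|s|^{-\eps}
\qquad\text{for all }s\in\RR^*. \]
\end{theorem}

Here and below, phases $\varphi$ are real valued. Theorem \ref{B} assumes
neither discreteness nor separation. To our knowledge, it is new for every
$d\ge3$, including the case of $PSL_2(\mathbb C)$.

\begin{theorem}\label{C}
Let $\Gamma$ be irreducible and let $F$ be SPR. For every $a\in(0,1]$ there is
$\eps>0$ with the following property. For every compact $K\subset T^1M$ and every
$A\ge1$ there is $C$ such that, if $\chi$ is supported in $K$,
$\|\varphi\|_{C^{1+a}}+\|\chi\|_{C^a}\le A$ and $\|d\varphi\|\ge1/A$ on the
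support of $\chi$, then
\[ \Big|\int_{T^1M}e^{is\varphi}\chi\,dm_F\Big|\le C|s|^{-\eps}
\qquad\text{for all }s\in\RR^*. \]
In particular, for every $C^{1+a}$ chart $\Phi$ defined near the support of
$\chi$, the measure $\Phi_*(\chi\,dm_F)$ on $\RR^{2d-1}$ has power Fourier decay
with exponent $\eps$.
\end{theorem}

\begin{remark}[Examples]
If $\Gamma$ is convex-cocompact, then $\Gamma_R$ is finite for large $R$. So
every H\"older potential is SPR, and condition (R) is not needed. The zero
potential is SPR for all geometrically finite groups and for many infinitely
generated ones \cite{ST}. Finally, every $\Gamma$ carries SPR potentials, as
observed in \cite{GST}. Indeed, let $F$ be Lipschitz, compactly supported, and
equal to $d$ along a closed orbit. Then $\delta_{\Gamma,F}\ge d$. For large $R$,
the integrals $\int_o^{\gamma o}\tF$ are bounded on $\Gamma_R$, so
$\delta_R\le d-1$.
\end{remark}

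\begin{remark}[Sharpness]
Irreducibility is necessary in Theorems \ref{B} and \ref{C}. Without it, the
measure lives on a proper submanifold, on which a phase can be constant. The
exponent must depend on $a$, as one sees in the flow direction, and we do not
compute it.

A remark in the appendix of \cite{LNP} excludes exponential moments in the
presence of cusps. The known obstruction \cite{GL} concerns the word length,
which is exponentially larger than $|\gamma|$ along parabolic subgroups. Theorem
\ref{A} shows that there is no obstruction for the matrix norm.
\end{remark}

Section 3 proves Theorem \ref{A}. We use the successive approximation scheme of
\cite{CM,LNP,Le}. In those works, compactness controls the tails of the
Radon--Nikodym derivatives. Here we keep only the orbit points reached at
certain good times, in the spirit of Pliss \cite{Pl}, and we show that typical
rays have many good times.

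Section 4 proves Theorem \ref{B}. The plan (average, flatten, separate the
frequencies) is that of \cite{BKS}, and has its origin in Kaufman's work
\cite{Ka}. The use of repelling points to separate derivatives comes from
\cite{BD}. The flattening statement that we need is a variant of Khalil's
theorem \cite{Kh}. We give a direct proof by a supermartingale argument; the idea
of treating repeated convolutions scale by scale as Gaussian is Hochman's
\cite{Ho}. A large deviation estimate, Lemma \ref{scales}, supplies both the
hypothesis for flattening and the converse in Theorem \ref{A}. Section 5 deduces
Theorem \ref{C} by the reduction used in \cite{Le}.

\section{Preliminaries}

The letters $C,c$ denote positive constants which may change from line to line.
Distances on $\Sp$ are euclidean, and $E^{[r]}$ is the $r$-neighborhood of
$E\subset\Sp$.

\subsection{Moebius transformations}

For $\xi\in\Sp$, let $\xi_t$ be the point of the ray $[o,\xi)$ at distance $t$
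from $o$. Then
\begin{equation}\label{rays}
\sinh\frac{d(\xi_t,\xi'_t)}2=\frac{|\xi-\xi'|}2\sinh t,
\qquad\text{so}\qquad d(\xi_t,\xi'_t)\le \tfrac12e^t|\xi-\xi'|.
\end{equation}
For $g\in G$, let $x_g,p_g\in\Sp$ be the directions of $go$ and $g^{-1}o$. They
satisfy $g(-p_g)=x_g$. If $go=o$, we fix $x_g$ arbitrarily and define $p_g$ by
this relation. The conformal factor of $g$ on $\Sp$ satisfies the classical
identities
\begin{equation}\label{deriv}
\frac1{|g'(y)|}=e^{|g|}\frac{|y-p_g|^2}4+e^{-|g|}\Big(1-\frac{|y-p_g|^2}4\Big),
\qquad |gy-gy'|^2=|g'(y)||g'(y')||y-y'|^2 .
\end{equation}
Recall also that $g$ permutes the hyperplane sections of $\Sp$.

\begin{lemma}[Contraction lemma]\label{contr}
The map $g$ is $e^{|g|}$-Lipschitz on $\Sp$, and
$|gy-x_g|\le4e^{-|g|}/|y-p_g|$. Its derivatives of order $i=1,2$ at $y$ are
$O(e^{-|g|}|y-p_g|^{-i-1})$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{deriv}, taking $y'=-p_g$ for the second.
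Let $z=g^{-1}o$. Up to a rotation, $g$ agrees on $\Sp$ with
$y\mapsto(1-|z|^2)(y-z)/|y-z|^2-z$. We conclude since $1-|z|^2\le4e^{-|g|}$ and
$|y-z|\ge|y-p_g|/2$.
\end{proof}

\subsection{The Gibbs cocycle}

Subtracting a constant from $F$, we assume from now on that
$\delta_{\Gamma,F}=0$. Let $\mathcal C$ be a closed neighborhood of bounded
radius of the convex hull of $\Lambda$, large enough to contain $o$. It is convex
and $\Gamma$-invariant, and $\tF$ is bounded above it. The Gibbs cocycle is
\[ C_\xi(x,y)=\lim_{t\to\infty}\Big(\int_y^{\xi_t}\tF-\int_x^{\xi_t}\tF\Big). \]
It equals $-\int_x^y\tF$ when $y\in[x,\xi)$.

\begin{lemma}[Distortion]\label{dist}
There are $C_F\ge1$ and $a_0\in(0,1]$ such that the following holds, with
$\omega(r)=\max(r,r^{a_0})$ and $a_1=a_0/2$, for $x,y,z\in\mathcal C$ and
$\xi,\xi'\in\Lambda$.
\begin{enumerate}
\item Each of $|\int_x^z\tF-\int_y^z\tF|$, $|\int_z^x\tF-\int_z^y\tF|$ and
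$|C_\xi(x,y)|$ is at most $C_F\,\omega(d(x,y))$.
\item If $z$ is within distance $r$ of both $[x,\xi)$ and $[y,\xi)$, then
$|C_\xi(x,y)-\int_y^z\tF+\int_x^z\tF|\le4C_F\,\omega(r)$.
\item If $n,r\ge0$, $d(o,y)\le n+r$ and $|\xi-\xi'|\le e^{-n}$, then
$|C_\xi(o,y)-C_{\xi'}(o,y)|\le C_r(e^n|\xi-\xi'|)^{a_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d(x,y)\le1$, the first point is \cite[Lemma 3.2]{PPS}, applied to $F$ and to
$F\circ\iota$, where $\iota(v)=-v$. In general, subdivide $[x,y]$. The second
point follows from the first and from $C_\xi(x,y)=C_\xi(x,z)-C_\xi(y,z)$.

For the third, let $q=(e^n|\xi-\xi'|)^{1/2}$ and define $t$ by $e^t=e^{n+r}/q$.
By \eqref{rays}, $d(\xi_t,\xi'_t)\le e^rq$. In the half-space model with
$\xi=\infty$, one sees that $\xi_t$ is within $e^{d(o,y)-t}\le q$ of $[y,\xi)$.
Hence $C_\xi(o,y)=\int_y^{\xi_t}\tF-\int_o^{\xi_t}\tF+O(q^{a_0})$. The same holds
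for $\xi'$, and we compare the two by the first point.
\end{proof}

Set $w(\gamma)=\exp\int_o^{\gamma o}\tF$. Suppose that $\xi\in\Lambda$,
$0=t_0\le\dots\le t_k$, $\gamma_0=e$ and $d(\gamma_io,\xi_{t_i})\le r$. Then Lemma
\ref{dist}(1) gives
\begin{equation}\label{split}
w(\gamma_k)\le C_r^k\prod_{i=1}^kw(\gamma_{i-1}^{-1}\gamma_i).
\end{equation}

\subsection{Patterson--Sullivan densities}

A $(\Gamma,F)$-Patterson--Sullivan density is a family $(\mu_x)_{x\in\HH^d}$ of
finite nonzero measures on $\Lambda$ with $\gamma_*\mu_x=\mu_{\gamma x}$ and
$d\mu_y(\xi)=e^{C_\xi(x,y)}d\mu_x(\xi)$. Such families exist \cite{PPS}. After a
conjugation, the point $x$ of Theorem \ref{A} is $o$. With $\mu=\mu_o$ of mass
one, we have
\[ \gamma_*\mu=f_\gamma\,\mu,\qquad f_\gamma(\xi)=e^{C_\xi(o,\gamma o)}. \]

Let $\mathcal O_r(\gamma)$ be the set of $\xi\in\Lambda$ such that $[o,\xi)$ meets
$\gamma K_r$. Its diameter is $O_r(e^{-|\gamma|})$. The shadow lemma
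\cite[Lemma 3.10]{PPS} states that, for $r$ large enough,
\begin{equation}\label{shadow}
\mu(\mathcal O_r(\gamma))\asymp_r w(\gamma).
\end{equation}
By discreteness, the shadows with $n\le|\gamma|<n+1$ have overlap bounded
independently of $n$. Therefore
\begin{equation}\label{shell}
\sum_{n\le|\gamma|<n+1}w(\gamma)\le C .
\end{equation}
We measure excursions with the $1$-Lipschitz function
$h_\xi(t)=d(\xi_t,\Gamma o)$.

\begin{proposition}[{\cite[Theorem 1.4]{GST}, \cite[Chapters 5 and 6]{PPS}}]\label{known}
Suppose that $F$ is SPR. Then the Patterson--Sullivan density is unique up to a
scalar and has no atom. The Gibbs measure is finite and ergodic. In the Hopf
coordinates $v=(v^+,v^-,t)$, its lift is a multiple of
\begin{equation}\label{gibbs}
\exp\big(C_{v^+}(o,\pi v)+C^{\iota}_{v^-}(o,\pi v)\big)\,
d\mu(v^+)\,d\mu^\iota(v^-)\,dt,
\end{equation}
where $\pi v$ is the base point of $v$, and $C^\iota,\mu^\iota$ are associated
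with $F\circ\iota$.
\end{proposition}

By ergodicity, almost every orbit returns to a fixed compact set at arbitrarily
large times. So \eqref{gibbs} gives a constant $R_1$ such that
\begin{equation}\label{return}
\liminf_{t\to\infty}h_\xi(t)<R_1\qquad\text{for $\mu$-almost every }\xi .
\end{equation}

\subsection{Random walks}

In this subsection, $\nu$ is any probability measure on $G$ with exponential
moment such that $\Gamma_\nu$ is non-elementary. Let $X_n=g_1\cdots g_n$, where
the $g_i$ are independent with law $\nu$.

\begin{proposition}\label{rw}
There is a unique stationary probability measure $\mu$ on $\Sp$. There is a
random point $X_\infty\in\Sp$ whose law, conditionally on the walk up to a finite
stopping time $n$, is $(X_n)_*\mu$. Moreover, for some $\alpha\in(0,1]$:
\begin{enumerate}
\item $\mu(B(y,r))\le Cr^\alpha$ for all $y\in\Sp$ and $r>0$;
\item if $\Gamma_\nu$ is irreducible, then $\mu\{y:d(y,W)\le r\}\le Cr^\alpha$ for
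all affine hyperplanes $W\subset\RR^d$;
\item for some $\eps>0$, we have
$\EE\,e^{-\eps|gX_n|}\le Ce^{-cn}e^{-\eps|g|}$ for all $g\in\Gamma_\nu$ and
$n\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
An irreducible group acts strongly irreducibly and proximally on $\RR^{d+1}$, and
$\Sp$ is the projectivized light cone. In this case, $\mu$ and $X_\infty$ are
given by Furstenberg's theorem \cite[Chapter 4]{BQ}. Point (2), which implies
(1), is Guivarc'h's regularity theorem \cite[Theorem 14.1]{BQ}.

By \cite[Theorem 4.28 and Corollary 4.32]{BQ}, applied to the transposed walk,
$\frac1n\EE\log\|X_n^Tv\|$ converges to a positive limit, uniformly over unit
vectors $v$. For each $g$ there is a unit vector $v$ with
$|gX_n|-|g|\ge\log\|X_n^Tv\|$. So for some $n_0$ we have
$\EE(|gX_{n_0}|-|g|)\ge1$ for all $g$. Since
$\big||gX_{n_0}|-|g|\big|\le|X_{n_0}|$, a Taylor expansion gives
$\EE\,e^{-\eps(|gX_{n_0}|-|g|)}\le1-\eps/2$ for small $\eps$. Iterating gives (3).

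In the general case, $\mu$ is carried by the limit set, and we restrict to the
smallest totally geodesic subspace whose boundary contains this set. Moving the
base point there only changes the constants in (1) and (3).
\end{proof}

We choose $\alpha$ so that (1) also holds for the stationary measure $\check\mu$
of the walk with steps $g_i^{-1}$. By Lemma \ref{contr},
\begin{equation}\label{tail}
g_*\mu\{y:|y-x_g|\ge He^{-|g|}\}\le CH^{-\alpha}\qquad(g\in G,\ H\ge1),
\end{equation}
and similarly for $\check\mu$. Let $n_t$ be the first $n$ with $|X_n|\ge t$. Set
$Z_t=X_{n_t}$, and let $\mathcal F_t$ be the $\sigma$-algebra at time $n_t$.

\begin{lemma}[Stopping]\label{stop}
There is $\eps_1\in(0,1]$ such that, for $0\le t\le t'$:
\begin{enumerate}
\item $\EE[(1+e^t|X_\infty-x_{Z_t}|)^{\eps_1}\mid\mathcal F_t]\le C$;
\item $\EE[e^{\eps_1(|Z_{t'}|-t')}\mid\mathcal F_t]\le C+e^{\eps_1(|Z_t|-t')}$;
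\item $\PP(|p_{Z_t}-y|\le r)\le Ctr^\alpha$ for $t\ge1$, $y\in\Sp$ and
$e^{-t}\le r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from \eqref{tail} if $\eps_1<\alpha$.

The second is trivial when $|Z_t|\ge t'$. Otherwise, consider a shell
$\{u\le|g|<u+1\}$. By Proposition \ref{rw}(3) and the Markov property at the
first visit, the expected number of visits to this shell is bounded, uniformly in
$u$ and in the starting point. Summing over the position before the last step, we
bound the expectation by
$C\,\EE e^{\eps_1|g_1|}\sum_{k\ge0}e^{-\eps_1k}$.

For the third, Proposition \ref{rw}(3) gives $\PP(n_t>C't)\le Ce^{-t}$ for a
large constant $C'$. Fix $n\le C't$. If $|X_n|\ge t$ and $|p_{X_n}-y|\le r$, then
\eqref{tail} shows that $(X_n^{-1})_*\check\mu$ gives mass at least $1/2$ to
$B(y,Cr)$. Since $\EE(X_n^{-1})_*\check\mu=\check\mu$, this event has probability
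$O(r^\alpha)$. Now sum over $n$.
\end{proof}

The next lemma says that a point is unlikely to fall, at many scales, in sets
which are each small at their own scale.

\begin{lemma}[Many scales lemma]\label{scales}
For each $\theta\in(0,1)$ there are $\ell,\rho>0$ with the following property.
Let $\kappa\in(0,1]$, and let $L$ be large enough in terms of $\theta$ and
$\kappa$. Let $E_1,E_2,\dots\subset\Sp$ be Borel sets such that
\begin{equation}\label{hyp}
g_*\mu\big(E_j^{[2\kappa e^{-jL}]}\big)\le\rho
\qquad\text{whenever }g\in\Gamma_\nu\text{ and }jL\le|g|\le jL+\ell .
\end{equation}
Then, for all $J\ge1$,
\[ \mu\big\{\xi:\#\{j\le J:\xi\in E_j\}\ge\theta J\big\}\le C2^{-J}. \]
\end{lemma}

\begin{proof}
Fix $j_1<\dots<j_n\le J$ with $n\ge\theta J$, and let $j_{n+1}=j_n+1$. There are
at most $2^J$ such choices, so it suffices to show that
$\mu(\bigcap_{i\le n}E_{j_i})\le C4^{-J}$.

Write $t_i=j_iL$, $x_i=x_{Z_{t_i}}$, $\eps=\eps_1/3$ and
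$\varsigma=(2/(\kappa e^L))^\eps\le1$. Set
\begin{align*}
\Psi_i&=(1+e^{t_i}|X_\infty-x_i|)^\eps, &
V_i&=e^{\eps(|Z_{t_i}|-t_i)},\\
D_i&=(1+e^{t_i}|x_i-x_{i+1}|)^\eps, &
\Theta_i&=\varsigma+\mathbf 1\big\{x_{i+1}\in E_{j_i}^{[\kappa e^{-t_i}]}\big\}.
\end{align*}
We claim that $\Psi_i\le D_i\Theta_i\Psi_{i+1}$ when $X_\infty\in E_{j_i}$. Let
$u=e^{t_i}|X_\infty-x_{i+1}|$. Then $\Psi_i\le D_i(1+u)^\eps$ and
$\Psi_{i+1}\ge(1+e^Lu)^\eps$, which settles the case where the indicator is $1$.
If it is $0$, then $u\ge\kappa$, and $(1+u)/(1+e^Lu)\le2/(\kappa e^L)$. This proves
the claim.

We have $\Psi_1\ge1$ and $V_{n+1}\ge1$, and $D_i\Theta_i$ is
$\mathcal F_{t_{i+1}}$-measurable. So the claim and Lemma \ref{stop}(1) give
\begin{equation}\label{prod}
\mu\Big(\bigcap_{i\le n}E_{j_i}\Big)
\le\EE\Big[\Psi_{n+1}\prod_{i\le n}D_i\Theta_i\Big]
\le C\,\EE\Big[V_{n+1}\prod_{i\le n}D_i\Theta_i\Big].
\end{equation}
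Let $\|\cdot\|$ denote the $L^3$ norm conditionally on $\mathcal F_{t_i}$. Since
$D_i\le\Psi_i+\Psi_{i+1}$, Lemma \ref{stop} gives $\|D_i\|\le C$ and
$\|V_{i+1}\|\le C+\varsigma V_i$.

Suppose that $|Z_{t_i}|\le t_i+\ell$. If the indicator in $\Theta_i$ is $1$, then
either $X_\infty\in E_{j_i}^{[2\kappa e^{-t_i}]}$ or
$|X_\infty-x_{i+1}|\ge\kappa e^{-t_i}$. By \eqref{hyp} and Lemma \ref{stop}(1),
these events have conditional probabilities at most $\rho$ and $C\varsigma^3$.
Thus $\|\Theta_i\|\le\rho^{1/3}+C\varsigma$. If instead $|Z_{t_i}|>t_i+\ell$, we use
$\|\Theta_i\|\le2$ and $1\le e^{-\eps\ell}V_i$. In both cases H\"older's inequality
yields
\[ \EE[D_i\Theta_iV_{i+1}\mid\mathcal F_{t_i}]
\le C(\rho^{1/3}+e^{-\eps\ell}+\varsigma)V_i, \]
where $C$ depends only on $\nu$. Choose $\rho$ and $\ell$, and then $L$, so that
the factor in front of $V_i$ is at most $4^{-1/\theta}$. Then \eqref{prod} is at
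most $C4^{-n/\theta}\,\EE V_1\le C4^{-J}$.
\end{proof}

\section{When Patterson--Sullivan densities are stationary}

In Sections 3.1 to 3.3, the potential $F$ is SPR and $\mu=\mu_o$. We look for
weights $\nu(\gamma)>0$ such that $\sum_\gamma\nu(\gamma)f_\gamma=1$ almost
everywhere.

\subsection{Recurrence}

The first lemma is a form of exponential recurrence; compare \cite{GST,Kh}. We
write $|I|$ for the Lebesgue measure of $I\subset\RR$.

\begin{lemma}\label{rec}
For every $\theta>0$ there are $R,C,c>0$ such that, for all $N\ge1$,
\[ \mu\big\{\xi:|\{t\in[0,N]:h_\xi(t)>R\}|\ge\theta N\big\}\le Ce^{-cN}. \]
\end{lemma}

\begin{proof}
Fix $R_0\ge R_1$ large enough for \eqref{shadow}, and $\eps>0$ such that
$\sum_{g\in\Gamma_{R_0}}w(g)e^{\eps|g|}<\infty$. Let $R=R_0+L$, with $L$ to be
chosen.

By \eqref{return}, for almost every $\xi$ the components of $\{h_\xi>R_0\}$ are
bounded. Let $(s_i,t_i)$, $1\le i\le j$, be those which have length at least $L$
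and start before $N$. Then $j\le N/L+1$. These intervals cover
$\{h_\xi>R\}\cap[0,N]$, so on the event in the statement their total length is at
least $\theta N$.

Choose $\gamma_i,\gamma_i'$ with $\xi_{s_i}\in\gamma_iK_{R_0}$ and
$\xi_{t_i}\in\gamma'_iK_{R_0}$, and let $\gamma'_0=e$. Put
$u_i=(\gamma'_{i-1})^{-1}\gamma_i$ and $g_i=\gamma_i^{-1}\gamma_i'$. Then
$g_i\in\Gamma_{R_0}$, $\xi\in\mathcal O_{R_0}(u_1g_1\cdots u_jg_j)$, and
\[ \sum|u_i|\le N+2R_0j,\qquad\sum|g_i|\ge\theta N-2R_0j . \]
By \eqref{shadow} and \eqref{split}, this shadow has measure at most
$C^j\prod w(u_i)w(g_i)$. Let $\lambda=\eps\theta/4$. Summing over all possible
$u_i$ and $g_i$, the contribution of a given $j$ is at most
\[ C^je^{\lambda(N+2R_0j)-\eps(\theta N-2R_0j)}
\Big(\sum_{u\in\Gamma}w(u)e^{-\lambda|u|}\Big)^j
\Big(\sum_{g\in\Gamma_{R_0}}w(g)e^{\eps|g|}\Big)^j
\le C_\theta^j\,e^{-3\eps\theta N/4}. \]
The constant $C_\theta$ does not depend on $L$. For $L$ large, the sum over
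$j\le N/L+1$ is $O(e^{-\eps\theta N/2})$.
\end{proof}

The next estimate plays the role that condition (R) has in \cite{Le}.

\begin{lemma}\label{decay}
There is $c_0>0$ such that $w(\gamma)\le Ce^{-c_0|\gamma|}$ for all
$\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Since $\mu$ has no atom, \eqref{shadow} shows that $w(g)\to0$ as $|g|\to\infty$.
Fix $r$ as in \eqref{shadow}, and apply Lemma \ref{rec} with $\theta=1/2$ and
$N=|\gamma|$. If $\mathcal O_r(\gamma)$ is contained in the exceptional set,
\eqref{shadow} gives the result.

Otherwise, some $\xi\in\mathcal O_r(\gamma)$ satisfies $h_\xi\le R$ on at least
half of $[0,N]$. Given $L$, we can then find $k\ge N/(2L)$ times in $[0,N]$ which
are $L$-separated and at which $h_\xi\le R$. Splitting $\gamma$ at these times
with \eqref{split}, we get
\[ w(\gamma)\le C^{k+1}(\sup w)^2\Big(\sup_{|g|\ge L-2R}w(g)\Big)^{k-1}, \]
with $C$ independent of $L$. For $L$ large, this is $O(2^{-k})$.
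\end{proof}

From now on we fix $\theta=c_0/(4C_F+2c_0)$ and $\eps_0=c_0/4$. Let $R'$ be the
radius given by Lemma \ref{rec} for $\theta/8$, and let $R=R'+1$.

\begin{definition}
An integer $n\ge1$ is a \emph{good time} for $\xi\in\Lambda$ if
\[ h_\xi(s)\le R+\theta(n-s)\qquad\text{for all }s\in[0,n]. \]
\end{definition}

\begin{lemma}\label{good}
Outside a set of measure at most $Ce^{-cN}$, at least half of the integers
$1,\dots,N$ are good times for $\xi$.
\end{lemma}

\begin{proof}
Let $\mathcal H=\{t\in[0,N]:h_\xi(t)>R'\}$. If $n\le N$ is not good, there is
$s\le n$ with $h_\xi(s)>R'+l$, where $l=1+\theta(n-s)$. Since $h_\xi$ is
$1$-Lipschitz and vanishes at $0$, we have $[s-l,s]\subset\mathcal H$. The interval
$I_n=[s-l,n]$ contains $[n-1,n]$ and has length at most $2l/\theta$. So
$\mathcal H$ has density at least $\theta/2$ in $I_n$.

Some subfamily of the $I_n$ has the same union and covers each point at most
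twice. The number of times which are not good is therefore at most
$|\bigcup I_n|\le4|\mathcal H|/\theta$. We conclude by Lemma \ref{rec}.
\end{proof}

\subsection{The approximation operator}

Let $S_n$ be the finite set of $\gamma\in\Gamma$ for which there is
$\eta\in\Lambda$ such that $n$ is a good time for $\eta$ and
$d(\gamma o,\eta_n)\le R$. For each $\gamma\in S_n$, choose such a point and call it
$\eta^{n,\gamma}$. Note that $|\gamma|\le n+R$ on $S_n$. For a positive function
$u$ on $\Lambda$, define
\[ P_nu=\sum_{\gamma\in S_n}u(\eta^{n,\gamma})\,k_\gamma,
\qquad k_\gamma=w(\gamma)f_\gamma . \]

\begin{lemma}[Approximation lemma]\label{approx}
There are $A,B\ge1$ such that, for all $n\ge1$ and $\xi,\xi'\in\Lambda$:
\begin{enumerate}
\item if $n$ is a good time for $\xi$, some $\gamma\in S_n$ satisfies
$k_\gamma(\xi)\ge1/B$ and $|\xi-\eta^{n,\gamma}|\le Be^{-n}$;
\item if $\gamma\in S_n$ and $|\xi-\xi'|\le e^{-n}$, then
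$|\log k_\gamma(\xi)-\log k_\gamma(\xi')|\le B(e^n|\xi-\xi'|)^{a_1}$;
\item $\displaystyle\sum_{\gamma\in S_n}k_\gamma(\xi)
\big(1+e^n|\xi-\eta^{n,\gamma}|\big)^{\eps_0}\le A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\gamma$ with $d(\gamma o,\xi_n)\le R$, and use Lemma \ref{dist}(2)
and \eqref{rays}. Point (2) is Lemma \ref{dist}(3).

We prove (3); implied constants may depend on $R$. Let $\gamma\in S_n$ and
$\eta=\eta^{n,\gamma}$. Let $j\in\{0,\dots,n\}$ be the least integer such that
$|\xi-\eta|\le2e^{j-n}$, and put $z=\xi_{n-j}$. By \eqref{rays},
$d(z,\eta_{n-j})\le1$. Hence $z$ is at bounded distance from $[o,\gamma o]$, and
$d(z,\gamma o)=j+O(1)$.

The point $z$ is also at bounded distance from $[\gamma o,\xi)$. This is clear if
$j=0$. If $j\ge1$, it follows from the thinness of triangles, because the rays
$[o,\xi)$ and $[o,\eta)$ separate at time $n-j+O(1)$. So Lemma \ref{dist} gives
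\[ k_\gamma(\xi)\asymp
\exp\Big(\int_o^z\tF+\int_z^{\gamma o}\tF\Big)
\exp\Big(\int_{\gamma o}^z\tF-\int_o^z\tF\Big)
=\exp\Big(\int_z^{\gamma o}\tF+\int_{\gamma o}^z\tF\Big). \]

Since $n$ is a good time for $\eta$, we have $d(z,\Gamma o)\le R+1+\theta j$. Let
$\gamma_jo$ be an orbit point closest to $z$. It depends on $\xi$, $n$ and $j$, but
not on $\gamma$. Replace $z$ by $\gamma_jo$ in the last formula. With
$g=\gamma_j^{-1}\gamma$, Lemma \ref{dist}(1) gives
\[ k_\gamma(\xi)\lesssim e^{2C_F\theta j}\,w(g)\,w(g^{-1}),
\qquad\big||g|-j\big|\le\theta j+O(1). \]
We bound $w(g^{-1})$ by Lemma \ref{decay}, and we sum $w(g)$ using \eqref{shell}.
The sum of the $k_\gamma(\xi)$ over all $\gamma$ with a given $j$ is then
\[ \lesssim(1+j)\,e^{2C_F\theta j-c_0(1-\theta)j}=(1+j)\,e^{-c_0j/2}. \]
Finally, $1+e^n|\xi-\eta|\le3e^j$ and $\eps_0=c_0/4$, so the sum over $j$ converges.
\end{proof}

\subsection{Construction of the random walk}

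By Lemma \ref{dist}, the $a_1$-H\"older norm of $f_\gamma$ on $\Lambda$ is at most
$Ce^{C|\gamma|}$. Also, $\#\{\gamma:|\gamma|\le n\}$ grows at most exponentially.
So we can take $\nu_0(\gamma)=c\,e^{-C'|\gamma|}$, with $C'$ large and $c$ small,
in such a way that
\[ u_0=1-\sum_{\gamma\in\Gamma}\nu_0(\gamma)f_\gamma \]
takes values in $[1/2,1]$ and satisfies
$|\log u_0(\xi)-\log u_0(\xi')|\le|\xi-\xi'|^{a_1}$. Fix $\beta>0$ so small that
\[ 1-eA\beta\ge\max(1/2,e^{-\eps_0}),\qquad e^{-a_1}+2eA(B+1)\beta\le1 . \]
Define by induction $u_n=u_{n-1}-\beta P_nu_{n-1}$, and put
$v_n=P_nu_{n-1}/u_{n-1}$.

\begin{lemma}\label{iter}
For every $n\ge0$, the function $u_n$ is positive, and for all
$\xi,\xi'\in\Lambda$:
\begin{enumerate}
\item $|\log u_n(\xi)-\log u_n(\xi')|\le(e^n|\xi-\xi'|)^{a_1}$ if
$|\xi-\xi'|\le e^{-n}$;
\item $u_n(\xi')\le e\,(1+e^{n+1}|\xi-\xi'|)^{\eps_0}\,u_n(\xi)$;
\item $0\le v_{n+1}\le eA$.
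\end{enumerate}
\end{lemma}

\begin{proof}
Assume positivity and (1) up to rank $n$, and (3) at all ranks smaller than $n$.
This holds for $n=0$. In particular, $e^{-\eps_0}u_{i-1}\le u_i\le u_{i-1}$ for
$1\le i\le n$.

Let $i$ be the largest integer in $[0,n]$ with $|\xi-\xi'|\le e^{-i}$, or $i=0$ if
there is none. Then $e^{n-i}\le1+e^{n+1}|\xi-\xi'|$, and
\[ u_n(\xi')\le u_i(\xi')\le e\,u_i(\xi)\le e\cdot e^{\eps_0(n-i)}u_n(\xi). \]
This proves (2) at rank $n$. Together with Lemma \ref{approx}(3), it gives (3) at
rank $n$. Hence $u_{n+1}=(1-\beta v_{n+1})u_n$ is positive.

Now let $|\xi-\xi'|\le e^{-n-1}$ and $q=(e^{n+1}|\xi-\xi'|)^{a_1}$. Between $\xi$
and $\xi'$, the function $\log u_n$ varies by at most $e^{-a_1}q$. If $S_{n+1}$ is
empty, we are done. Otherwise $\log P_{n+1}u_n$ varies by at most $Bq$, by Lemma
\ref{approx}(2). So $v_{n+1}$ varies by at most $eA(B+1)q$, and
$\log(1-\beta v_{n+1})$ by at most $2eA(B+1)\beta q$. The choice of $\beta$ gives (1)
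at rank $n+1$.
\end{proof}

\begin{proof}[Proof that (1) implies (2) in Theorem \ref{A}]
If $n$ is a good time for $\xi$, Lemma \ref{approx}(1) and Lemma \ref{iter}(2)
give $v_n(\xi)\ge c_1$, where $c_1=(eB(1+B)^{\eps_0})^{-1}$. By Lemma \ref{good},
\[ \int u_N\,d\mu\le(1-\beta c_1)^{N/2}+Ce^{-cN}. \]
The sequence $(u_N)$ is non-increasing, so it tends to $0$ almost everywhere.
Define
\[ \nu_n=\beta\sum_{\gamma\in S_n}u_{n-1}(\eta^{n,\gamma})\,w(\gamma)\,\delta_\gamma
\quad(n\ge1),\qquad\nu=\sum_{n\ge0}\nu_n . \]
Since $\sum_\gamma\nu_n(\gamma)f_\gamma=u_{n-1}-u_n$ for $n\ge1$, we have
$\sum_\gamma\nu(\gamma)f_\gamma=1$ almost everywhere. As $\int f_\gamma\,d\mu=1$, the
measure $\nu$ is a probability measure, and $\mu$ is $\nu$-stationary.

For $n\ge1$, the measure $\nu_n$ is supported in $\{|\gamma|\le n+R\}$, and its mass
is at most $\int u_{n-1}\,d\mu$, which is exponentially small. The measure $\nu_0$
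has exponential moment and charges every element of $\Gamma$. So $\nu$ has
exponential moment and full support.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof that (2) implies (1) in Theorem \ref{A}]
Apply Lemma \ref{scales} with $\theta=1/2$ and $\kappa=1$, obtaining $\ell$, $\rho$
and $L$. Choose $H$ such that the right-hand side of \eqref{tail} is at most
$\rho$. Let $R>H+\ell+2$, and set
\[ E_j=\{\xi\in\Sp:h_\xi(jL)\ge R-1\}. \]
By \eqref{rays}, $h_\xi(jL)\ge R-2$ on $E_j^{[2e^{-jL}]}$. On the other hand,
suppose that $g\in\Gamma$ satisfies $jL\le|g|\le jL+\ell$ and that
$|\xi-x_g|\le He^{-jL}$. Then $h_\xi(jL)\le d(\xi_{jL},go)\le H+\ell<R-2$. So
\eqref{hyp} follows from \eqref{tail}.

Fix $r$ as in \eqref{shadow}. Let $\gamma\in\Gamma_R$ with $n\le|\gamma|<n+1$, let
$x,y$ be as in the definition of $\Gamma_R$, and let $\xi\in\mathcal O_r(\gamma)$.
The segments $[o,\xi_n]$ and $[x,\gamma y]$ have endpoints at bounded distance.
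Hence there is $t_0=t_0(R,r)$ such that, for $t\in[t_0,n-t_0]$, the point $\xi_t$ is
within distance $1$ of a point of $[x,\gamma y]\setminus(K_R\cup\gamma K_R)$. That
point lies outside $\Gamma K_R$, so $h_\xi(t)\ge R-1$.

For $n$ large, $\xi$ therefore belongs to $E_j$ for at least half of the indices
$j\le\lfloor n/L\rfloor$. By Lemma \ref{scales}, the shadow lemma and the bounded
overlap of shadows,
\[ \sum_{\gamma\in\Gamma_R,\ n\le|\gamma|<n+1}w(\gamma)\le C2^{-n/L}. \]
Thus $\delta_R<0=\delta_{\Gamma,F}$ for all large $R$.
\end{proof}

\section{Fourier decay of stationary measures}

In this section, $\nu$ and $\mu$ are as in Theorem \ref{B}, and $D=d-1$. We split
$\mu$ along two hemispheres. Each piece has the form $\Pi_*m\le\mu$, where $m$ is a
measure on $[0,1)^D$ and $\Pi:\RR^D\to\Sp$ is a fixed similarity followed by an
inverse stereographic projection. The map $\Pi$ is conformal and Lipschitz, it is
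bi-Lipschitz on the cube, and it sends hyperplanes into hyperplane sections. We
fix one of the two pieces.

For an integer $b\ge2$, let $\mathcal D_j$ be the family of $b$-adic cubes of side
$b^{-j}$ and positive $m$-measure. Let $Q_j(u)\in\mathcal D_j$ be the cube
containing $u$. We write $m_Q=m|_Q/m(Q)$ and
$\widehat{m_Q}(\zeta)=\int e^{i\zeta\cdot u}dm_Q(u)$.

\subsection{Flattening}

\begin{proposition}\label{flat}
For every $\eps\in(0,1)$ there are $b\ge2$ and $\tau,C>0$ with the following
property. Let $J\ge1$ and $T=b^J$. For all $Q\in\mathcal D_J$ outside a family of
total mass at most $CT^{-\tau}$, the set
\[ \mathcal B_Q=\{\zeta\in\RR^D:|\zeta|\le T^2,\
|\widehat{m_Q}(\zeta)|\ge3T^{-\tau}\} \]
can be covered by $CT^\eps$ balls of radius $T$.
\end{proposition}

\begin{proof}
Let $\theta=\eps/(28D)$, and let $\ell,\rho$ be given by Lemma \ref{scales}. We will
choose $\kappa$ small, and then $b$ large.

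\medskip\noindent\emph{Step 1: few cubes are flat.}
Call $Q\in\mathcal D_j$ \emph{flat} if there is an affine hyperplane $W_Q$ with
\[ \int d(u,W_Q)^2\,dm_Q(u)\le\kappa^2b^{-2j}/8 . \]
Let $E_j$ be the image under $\Pi$ of the union, over flat $Q\in\mathcal D_j$, of
the sets $\{u\in Q:d(u,W_Q)\le\kappa b^{-j}\}$. We check \eqref{hyp} with
$L=\log b$.

Let $jL\le|g|\le jL+\ell$. By \eqref{tail}, for a large constant $H$, the complement
of $B(x_g,Hb^{-j})$ has $g_*\mu$-measure at most $\rho/2$. Inside this ball,
$E_j^{[2\kappa b^{-j}]}$ is covered by the $C\kappa b^{-j}$-neighborhoods of at most
$CH^D$ hyperplane sections. Since $g^{-1}$ is $e^\ell b^j$-Lipschitz, Proposition
\ref{rw}(2) bounds the $g_*\mu$-measure of their union by
$CH^D(\kappa e^\ell)^\alpha$. This is at most $\rho/2$ for some $\kappa$ independent
of $b$, which we now fix.

Take $b$ large enough for Lemma \ref{scales}, and with $b^2\ge16D/\kappa^2$. By
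Chebyshev's inequality, at least half of the mass of a flat cube
$Q\in\mathcal D_j$ lies within $\kappa b^{-j}/2$ of $W_Q$. The cubes of
$\mathcal D_{j+1}$ in $Q$ which meet this part are contained in $\Pi^{-1}(E_j)$.

Let $I_j(u)$ be the indicator of the event that $Q_j(u)$ is flat. Let $I'_j(u)$ be
the indicator of the event that $Q_{j+1}(u)\subset\Pi^{-1}(E_j)$. Then $I'_j$ is
$\mathcal D_{j+1}$-measurable, and its conditional expectation given
$\mathcal D_j$ is at least $I_j/2$. By Azuma's inequality and Lemma \ref{scales},
\[ \sum_{J\le j<2J}I_j/2\le\theta J+\sum_{J\le j<2J}I'_j\le3\theta J \]
outside a set of $m$-measure at most $Ce^{-\theta^2J/2}$. Define $\tau_1>0$ by
$T^{-2\tau_1}=e^{-\theta^2J/2}$.

Let $\mathcal G$ be the set of $u$ such that at most $6\theta J$ of the cubes
$Q_j(u)$, $J\le j<2J$, are flat. We discard the cubes $Q\in\mathcal D_J$ with
$m_Q(\mathcal G^c)>T^{-\tau_1}$. Their total mass is at most $CT^{-\tau_1}$. Fix one
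of the remaining cubes $Q$, and let $m'=m_Q|_{\mathcal G}$.

\medskip\noindent\emph{Step 2: a convolution power.}
Let $k=b^2$. We claim that, for $b$ large enough and all $z\in\RR^D$,
\begin{equation}\label{conv}
(m')^{*k}\big(B(z,T^{-2})\big)\le C_b\,T^{-D+14\theta D}.
\end{equation}
Let $u^1,\dots,u^k$ be independent with law $m_Q$. For $j\ge J$, let $\mathcal A_j$
be the $\sigma$-algebra generated by the cubes $Q_j(u^i)$. With $q=D-\theta$, put
\[ M_j=\EE\Big[\sum_iu^i\Bigm|\mathcal A_j\Big],
\qquad\Phi_j=\big(b^{1-j}+|M_j-z|\big)^{-q}. \]
Call the step $j$ \emph{bad} if more than half of the $k$ cubes $Q_j(u^i)$ are flat.
We show that there is $C_1$, independent of $b$, such that
\begin{equation}\label{super}
\EE[\Phi_{j+1}\mid\mathcal A_j]\le
\begin{cases}C_1b^q\,\Phi_j&\text{if $j$ is bad},\\
C_1\Phi_j&\text{otherwise.}\end{cases}
\end{equation}

Condition on $\mathcal A_j$, and write $v=b^{j-1}(M_j-z)$ and
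$Y=b^{j-1}(M_{j+1}-M_j)$. Then
\[ \Phi_{j+1}/\Phi_j=(1+|v|)^q\,(b^{-1}+|v+Y|)^{-q}. \]
The vector $Y$ is a sum of $b^2$ independent centered vectors $\Delta_i$, each of
norm at most $\sqrt D/b$. By Hoeffding's inequality,
$\PP(|Y|\ge r)\le Ce^{-cr^2}$, with constants depending only on $D$. Since
$\Phi_{j+1}/\Phi_j\le b^q(1+|Y|)^q$, the first case of \eqref{super} follows.

Suppose now that $j$ is not bad. If $Q_j(u^i)$ is not flat, then $u^i$ has
conditional variance at least $\kappa^2b^{-2j}/8$ in every direction. At most
$Db^{-2j-2}$ of this variance remains after conditioning on $\mathcal A_{j+1}$. So
$\Delta_i$ has variance at least $\kappa^2/(16b^2)$ in every direction. Let
$\Delta'_i$ be an independent copy of $\Delta_i$, and let $|\zeta|\le b/(2\sqrt D)$.
Since $\cos x\le1-x^2/4$ on $[-1,1]$,
\[ |\EE e^{i\zeta\cdot\Delta_i}|^2=\EE\cos\big(\zeta\cdot(\Delta_i-\Delta_i')\big)
\le1-\frac{\kappa^2|\zeta|^2}{32b^2}. \]
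This holds for at least $b^2/2$ indices, so
$|\EE e^{i\zeta\cdot Y}|\le e^{-\kappa^2|\zeta|^2/128}$. Esseen's concentration
inequality \cite[Lemma 7.17]{TV} now gives, for $r\ge1/b$,
\[ \PP(|v+Y|\le r)\le Cr^D\int_{|\zeta|\le1/(2\sqrt Dr)}
|\EE e^{i\zeta\cdot Y}|\,d\zeta\le C_\kappa r^D . \]
Fix $q'\in(q,D)$. Summing over dyadic values of $r$, we get
$\EE(b^{-1}+|v+Y|)^{-q'}\le C$, uniformly in $b$ and $v$. This proves \eqref{super}
when $|v|\le1$. When $|v|>1$, we split according to whether $|Y|\le|v|/2$, and
H\"older's inequality gives
\[ \EE(b^{-1}+|v+Y|)^{-q}\le(|v|/2)^{-q}+C\,\PP(|Y|>|v|/2)^{1-q/q'}\le C|v|^{-q}. \]
So \eqref{super} holds.

We now fix $b$, requiring also that $C_1\le b^\theta$. Dividing $\Phi_j$ by the
product of the factors in \eqref{super} over the previous steps gives a
supermartingale. If all the $u^i$ belong to $\mathcal G$, then at most $12\theta J$
of the steps $J\le j<2J$ are bad. Since $\Phi_J\le T^q$, we obtain
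\[ \EE\big[\Phi_{2J}\,\mathbf 1\{u^1,\dots,u^k\in\mathcal G\}\big]
\le T^{q+\theta+12\theta D}. \]
Moreover $|\sum u^i-M_{2J}|\le k\sqrt D\,T^{-2}$. So $|\sum u^i-z|\le T^{-2}$ implies
$\Phi_{2J}\ge c_bT^{2q}$, and Markov's inequality gives \eqref{conv}.

\medskip\noindent\emph{Step 3: counting frequencies.}
Applying Plancherel's formula to $(m')^{*k}$ smoothed at scale $T^{-2}$, we deduce
from \eqref{conv} that
\[ \int_{|\zeta|\le2T^2}|\widehat{m'}(\zeta)|^{2k}\,d\zeta
\le CT^{2D}\sup_z\,(m')^{*k}\big(B(z,T^{-2})\big)\le CT^{D+\eps/2}. \]
Let $\tau=\min\big(\tau_1,\eps/(4k+2D)\big)$. We have
$|\widehat{m_Q}-\widehat{m'}|\le T^{-\tau}$, and $|\widehat{m'}|$ is
$(\sqrt D/T)$-Lipschitz. Hence $|\widehat{m'}|\ge T^{-\tau}$ on the ball of radius
$T^{1-\tau}/\sqrt D$ around any point of $\mathcal B_Q$. A $T$-separated subset of
$\mathcal B_Q$ therefore has at most $CT^{\eps/2+(2k+D)\tau}\le CT^\eps$ elements.
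\end{proof}

\subsection{Separation of the frequencies}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{flat} with $\eps=\alpha/12$. We may assume that $s$ is
positive and large. Choose $T=b^J$ with $T\le s^{a/3}<bT$, and define $t$ by
$se^{-t}=T^{3/2}$. Then $t\asymp\log T$ and $e^{at}\ge T^{3/2}$. Let $Z=Z_t$.

Since $\mu=\EE\,Z_*\mu$, it suffices to bound, for each of the two pieces,
\begin{equation}\label{sum}
\sum_{Q\in\mathcal D_J}m(Q)\;\EE\,\Big|\int
e^{is\varphi(Z\Pi u)}\chi(Z\Pi u)\,dm_Q(u)\Big|
\end{equation}
by a negative power of $T$. Choose $u_Q\in Q$, and let $y_Q=\Pi(u_Q)$ and
$\sigma=1/20$. Call the pair $(Z,Q)$ \emph{regular} if
\[ |Z|\le t+\sigma\log T\qquad\text{and}\qquad|y_Q-p_Z|\ge T^{-\sigma}. \]
By Lemma \ref{stop}(2) and Proposition \ref{rw}(1), the other pairs contribute
$O(T^{-\eps_1\sigma}+T^{-\alpha\sigma})$ to \eqref{sum}.

\medskip\noindent\emph{Linearization.}
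For a regular pair, Lemma \ref{contr} shows that the first two derivatives of
$Z\circ\Pi$ on $Q$ are $O(e^{-t}T^{2\sigma})$ and $O(e^{-t}T^{3\sigma})$. Set
\[ \zeta(Z,Q)=s\,\nabla(\varphi\circ Z\circ\Pi)(u_Q). \]
On $Q$ we have $\chi(Z\Pi u)=\chi(Zy_Q)+O(T^{-a})$. The phase $s\varphi(Z\Pi u)$
differs from $s\varphi(Zy_Q)+\zeta(Z,Q)\cdot(u-u_Q)$ by
\[ O\big(s(e^{-t}T^{2\sigma-1})^{1+a}+se^{-t}T^{3\sigma-2}\big)=O(T^{-1/3}). \]
So the integral in \eqref{sum} has modulus at most
\[ |\chi(Zy_Q)|\,|\widehat{m_Q}(\zeta(Z,Q))|+O(T^{-a}+T^{-1/3}). \]

Call a regular pair \emph{active} if $\chi(Zy_Q)\ne0$. In this case
$|\nabla\varphi(Zy_Q)|\ge1/A$, and $|Zy_Q-x_Z|\le4e^{-t}T^\sigma$. By conformality
and \eqref{deriv},
\begin{equation}\label{freq}
|\zeta(Z,Q)|=|\Pi'(u_Q)|\,\frac{\lambda_Z}{|y_Q-p_Z|^2}\,\big(1+O(T^{-1})\big),
\qquad\lambda_Z=4se^{-|Z|}|\nabla\varphi(x_Z)|.
\end{equation}
Note that $\lambda_Z$ does not depend on $Q$. In particular,
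$T^{3/2-\sigma}\lesssim|\zeta(Z,Q)|\le T^2$ for $T$ large. By Proposition
\ref{flat}, it only remains to bound
\[ \Sigma=\sum_Qm(Q)\,\PP\big((Z,Q)\text{ is active and }
\zeta(Z,Q)\in\mathcal B_Q\big), \]
where the sum is over the non-exceptional cubes.

\medskip\noindent\emph{Separation.}
Let $Z'$ be an independent copy of $Z$. Partition $\mathcal B_Q$ into $CT^\eps$ sets
of diameter at most $2T$. Two applications of the Cauchy--Schwarz inequality give
\[ \Sigma^2\le CT^\eps\;\EE\sum_{Q\in\mathcal Q(Z,Z')}m(Q). \]
Here $\mathcal Q(Z,Z')$ is the set of $Q$ such that $(Z,Q)$ and $(Z',Q)$ are active
and $|\zeta(Z,Q)-\zeta(Z',Q)|\le2T$.

Write $p=p_Z$ and $p'=p_{Z'}$. By Lemma \ref{stop}(3), the event
$|p-p'|\le T^{-1/6}$ has probability $O(T^{-\alpha/6}\log T)$. Fix $Z,Z'$ outside
this event, with $\mathcal Q(Z,Z')$ nonempty. By symmetry we may assume that
$\lambda=\lambda_{Z'}/\lambda_Z\le1$. For $Q\in\mathcal Q(Z,Z')$, the ratio of the
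norms of the two frequencies is $1+O(T^{-1/3})$. So \eqref{freq} gives
\[ \big|\,|y_Q-p'|^2-\lambda|y_Q-p|^2\,\big|\le CT^{-1/3}. \]
On $\Sp$, the function $y\mapsto|y-p'|^2-\lambda|y-p|^2$ coincides with the affine
function $2(1-\lambda)-2y\cdot(p'-\lambda p)$. Since $|p'-\lambda p|\ge1-\lambda$, the
triangle inequality gives
\[ 2|p'-\lambda p|\ge|p-p'|\ge T^{-1/6}. \]
All the sets $\Pi(Q)$ with $Q\in\mathcal Q(Z,Z')$ therefore lie within $CT^{-1/6}$
of one hyperplane. By Proposition \ref{rw}(2), their total mass is
$O(T^{-\alpha/6})$. We conclude that $\Sigma^2\le CT^{-\alpha/12}\log T$.

Thus \eqref{sum} is $O(T^{-c})$, where $c>0$ depends only on $\nu$ and $a$. Since
$T\asymp s^{a/3}$, the theorem follows.
\end{proof}

\section{Consequences for equilibrium states}

\begin{proof}[Proof of Theorem \ref{C}]
The set $\Gamma_R$ is stable under inversion, and replacing $F$ by $F\circ\iota$
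replaces $w(\gamma)$ by $w(\gamma^{-1})$. Hence $F\circ\iota$ is also SPR. By Theorem
\ref{A}, the conclusion of Theorem \ref{B} holds for both $\mu$ and $\mu^\iota$.

We may assume that $a\le a_1$ for both potentials, and that $s$ is large. By Lemma
\ref{dist}(1) and (3), the density in \eqref{gibbs} is $a$-H\"older on bounded
subsets of $\{v:v^\pm\in\Lambda\}$. We extend it locally to an $a$-H\"older function
and absorb it into the amplitude.

Cover $K$ by finitely many small sets which lift to boxes $U^+\times U^-\times I$ in
the Hopf coordinates, and take a smooth partition of unity. The Hopf coordinates
are smooth and $d\varphi$ is H\"older. So the boxes can be chosen, in terms of $K$,
$a$ and $A$ only, with the following property: on each box which meets the support
of $\chi$, one of $|\nabla_{v^+}\varphi|$, $|\nabla_{v^-}\varphi|$ and
$|\partial_t\varphi|$ is everywhere at least $c(K,A)>0$.

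In the first case, we fix $v^-$ and $t$, extend the phase to $\Sp$ with a cutoff,
and apply Theorem \ref{B} to the integral in $v^+$. The bound is uniform in
$(v^-,t)$. The second case is the same, with $\mu^\iota$ in place of $\mu$.

In the third case, we fix $v^\pm$ and cut $I$ into intervals of length
$l\asymp s^{-1+a/4}$. On each of them, we replace the amplitude by a constant and
the phase by an affine function. The total error is
$O(l^a+sl^{1+a})=O(s^{-a/2})$. Each of the $O(1/l)$ resulting integrals is $O(1/s)$,
so their sum is $O(s^{-a/4})$.

Summing over the boxes proves the first assertion. For the second, apply it to the
phases $\varphi=\frac{\zeta}{|\zeta|}\cdot\Phi$, suitably cut off, with $s=|\zeta|$.
These phases satisfy the hypotheses with a constant $A$ independent of $\zeta$.
\end{proof}

\end{document}
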